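\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\huno}{{\mathcal H}^1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Continuity up to jumps for the Monge--Kantorovich equation in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We study the transport density $\sigma$ in the equation $\nabla\cdot(\sigma\nabla u)=f$, $|\nabla u|\le 1$. In the plane, for every continuous $f$, we prove that $\sigma$ is continuous outside countably many transport rays and has a limit on each side of them, with an estimate depending only on the modulus of continuity of $f$. If $f$ is H\"older continuous and changes sign at most twice on each line, $\sigma$ is locally H\"older continuous. The same holds for the monotone solution of Monge's problem. In dimension three and higher, continuous data may give a density which is discontinuous at every point of an open set.

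\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{MK}
\nabla\cdot(\sigma\nabla u)=f,\qquad \sigma\ge0,\qquad |\nabla u|\le1,\qquad |\nabla u|=1\ \text{ on }\{\sigma>0\},
\end{equation}
in a convex domain $\Omega\subset\R^d$, with no flux through the boundary. The function $\sigma$ is the transport density of Monge's problem: it measures how much mass passes through each point when $f^+$ is moved onto $f^-$ at least cost. The flux $w=\sigma\nabla u$ solves the case $\kappa=0$ of
\begin{equation}\label{Beck}
\min\Big\{\int_\Omega |w|+\frac\kappa2|w|^2\;:\;\nabla\cdot w=f,\ w\cdot n=0\Big\}.
\end{equation}

For $\kappa>0$ this is a model of congested traffic \cite{BCS}, and it leads to the very degenerate equation $\nabla\cdot\big((|\nabla u|-1)_+\nabla u/|\nabla u|\big)=\kappa f$. Santambrogio and Vespri \cite{SV} proved that the flux is then continuous in the plane. Colombo and Figalli \cite{CF} treated all dimensions, and systems are covered in \cite{BDGP}. These proofs use the ellipticity of the equation where $|\nabla u|>1$. For $\kappa=0$ that region is empty, and they give no information.

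Whether $\sigma$ inherits the continuity of $f$ in \eqref{MK} is an old question, as is the parallel one for the optimal map (see \cite{BBD,LSW1,Dw}). In general $\sigma$ is bounded if $f$ is \cite{DP}, and Evans and Gangbo \cite{EG} obtained regularity in the direction of the transport. The continuity theorems we know of are planar and rest on convexity. Fragal\`a, Gelli and Pratelli \cite{FGP} assume that $f^+$ and $f^-$ have disjoint convex supports. Li, Santambrogio and Wang \cite{LSW2} allow overlapping densities, with a convexity assumption on the set where one exceeds the other. The examples of \cite{LSW1,CI,Dw} show that Lipschitz, H\"older and Sobolev regularity of the data are not preserved.

Here we answer the question in the plane, with no assumption on the geometry of the data.
\begin{itemize}
\item For every $\ve>0$ there are at most $N$ segments such that $\sigma$ varies by at most $\ve$ along any step of length $r$ that avoids them. After normalization, $N$ and $r$ depend only on $\ve$ and on the modulus of continuity of $f$, and they are powers of $\ve$ if $f$ is H\"older continuous (Theorem \ref{main}). The estimate holds up to the boundary.
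\item Hence $\sigma$ is continuous outside countably many segments, and its only discontinuities are jumps across them (Corollary \ref{structure}).
\item A jump can only occur on a ray along which $f$ takes the signs $+,-,+,-$. If no line carries this pattern, $\sigma$ has an a priori interior modulus of continuity, which is H\"older for H\"older data (Theorem \ref{nocut}). This applies as soon as $\{f>0\}$ or $\{f<0\}$ is convex.
\item All of this holds for the monotone optimal map, if the target density is bounded below (Theorem \ref{map}).
\end{itemize}
The restriction to the plane is essential. For $d\ge3$ we construct a continuous $f$, with $\{f>0\}$ and $\{f<0\}$ convex and far apart, such that $\sigma$ is discontinuous at every point between these sets (Theorem \ref{three}).

The main tool is a minimum principle: between two nearby long rays, the density cannot fall much below its value on either of them. Like \cite{FGP,LSW2}, we start from the balance of mass along rays. The computations are comparisons of Sturm type. We have made no effort to optimize the exponents, and they are certainly not sharp.

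\section{The equation, the hypotheses and the strategy}

Let $\Omega$ be open, bounded and convex, with $d=2$ except in Section 6. We normalize so that $\Omega$ has diameter at most $1$ and $f:\overline\Omega\to[-1,1]$ is a Borel function with zero integral. Balls are open, and are intersected with $\overline\Omega$ whenever $f$ is evaluated on them. Our only hypothesis is
\begin{equation}\label{H}
\int_S\osc\big(f,B(x,\rho)\big)\,d\huno(x)\le\omega(\rho)\qquad\text{for all segments }S\subset\overline\Omega\text{ and all }\rho>0,
\end{equation}
where $\omega$ is nondecreasing, $\omega(0^+)=0$ and, without loss of generality, $\omega(\rho)\ge\rho$. Every $f\in C(\overline\Omega)$ satisfies \eqref{H}. By compactness, so does a difference of continuous densities cut off outside two strictly convex sets. We speak of the \emph{H\"older case} when $\omega(\rho)=A\rho^\alpha$ for $\rho\le1$, with $0<\alpha\le1$.

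Fix a maximizer $u$ of $-\int uf$ among $1$-Lipschitz functions on $\overline\Omega$. An oriented segment $[x,z]\subset\overline\Omega$ with $x\ne z$ is \emph{calibrated} if $u(z)-u(x)=|z-x|$. A \emph{ray} is a maximal calibrated segment. We use the following classical facts, valid in any dimension (see \cite{Amb,CFM,FM,DP} and \cite[Chapters 3 and 4]{San}).
\begin{itemize}
\item The set of endpoints of rays is Lebesgue negligible.
\item If $\gamma$ is an optimal plan from $f^+$ to $f^-$ for the distance cost, then $[x,z]$ is calibrated for $\gamma$-a.e.\ $(x,z)$. The measure $\int\huno|_{[x,z]}\,d\gamma$ has a bounded density $\sigma$, which does not depend on $\gamma$.
\item The field $w=\sigma\nabla u$ is the unique solution of \eqref{Beck} for $\kappa=0$, and the minimal value is $-\int uf$.
\end{itemize}

\paragraph{Strategy.} Along almost every ray one has $(\sigma J)'=fJ$, where $J$ is a Jacobian and $\sigma J$ vanishes at both ends. In the plane $J$ is affine, so the two boundary conditions essentially determine it. It follows that, of two nearby rays, the longer one carries the larger density. The difficulty is that the length of the rays is only semicontinuous: a long ray might be surrounded, at every scale, by short ones.

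Section 3 shows that short rays cannot lie \emph{between} two long ones. In such a gap, the balance of mass forces the rays entering from one end to spread out, and those leaving at the other end to converge. Since the sides of the gap are straight, the two families must then overlap. In Section 4 we cut along the outermost rays of each length and obtain the main estimate. Section 5 explains when no cut is needed. Section 6 contains examples, and Section 7 deals with the optimal map.

\section{A minimum principle in dimension 2}

The first two lemmas are standard (compare \cite{CFM,FM}). We include short proofs in the form we need. Orthonormal coordinates are written $(t,y)$.

\begin{lemma}\label{dir}
Let $x$ lie on a calibrated segment of direction $e$, at distance at least $\delta$ from both ends. Let $x'$ lie on a calibrated segment of direction $e'$ and length at least $\delta/16$. If $|x-x'|\le\delta/4$, then $|e-e'|\le16|x-x'|/\delta$.
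\end{lemma}
\begin{proof}
Take $x=0$ and $e=(1,0)$. Comparing $u(t,y)$ with $u(\pm\delta,0)$ gives $|u(t,y)-u(0)-t|\le y^2/\delta$ for $|t|\le\delta/2$. Apply this at the ends of a calibrated segment of length $s=\delta/16$ through $x'$. If $\varphi$ is the angle between $e$ and $e'$, we get
$$s(1-\cos\varphi)\le\frac2\delta\big(|x'|+s|\sin\varphi|\big)^2\le\frac4\delta|x'|^2+\frac s2(1-\cos\varphi).$$
We conclude since $|e-e'|^2=2(1-\cos\varphi)$.
\end{proof}

In particular \emph{rays do not cross}: a calibrated segment which meets the interior of a ray is contained in that ray.

\begin{lemma}\label{jac}
Fix coordinates and $t_*\in\R$. Let $Z$ be the set of $y$ such that $(t_*,y)$ is interior to a ray along which $t$ increases. Denote the slope of this ray by $\xi(y)$ and its range in $t$ by $[t_-,t_+]$. For a.e.\ $y\in Z$ the approximate derivative $\xi'(y)$ exists, $K(t)=1+\xi'(y)(t-t_*)$ is positive on $(t_-,t_+)$, and along the ray
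$$\int_{t_-}^tfK\ge0\ \text{ for all }t,\qquad\int_{t_-}^{t_+}fK=0,\qquad\sigma\,\partial_tu=\frac1{K(t)}\int_{t_-}^tfK\ \text{ for a.e. }t.$$
If $Y\subset Z$ is measurable and its rays cross the vertical line at $t$, they cover on that line a set of length $\int_YK(t)\,dy$.
\end{lemma}
\begin{proof}
By Lemma \ref{dir}, $Z$ is a countable union of compact sets on which $\xi$ is Lipschitz. The map $y\mapsto y+(t-t_*)\xi(y)$ is strictly increasing on the set of rays that cross the line at $t$. This gives the sign of $K$, and the area formula gives the last assertion.

Let $\psi$ be a bounded Borel function which is constant in the interior of each of these rays and zero elsewhere, and let $\zeta\in C^1(\R)$. Both points of $\gamma$-a.e.\ pair are interior to the same ray, so
$$\int\psi\,\zeta(t)f\,dx=-\int\psi\,\zeta'(t)\,\sigma\,\partial_tu\,dx.$$
Change variables, with Jacobian $K$, and use that $\psi$ is arbitrary. For a.e.\ $y$ we obtain $(K\sigma\,\partial_tu)'=fK$ in the sense of distributions on $\R$, both $K\sigma\,\partial_tu$ and $fK$ being extended by zero outside the ray.
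\end{proof}

We apply Lemma \ref{jac} to countably many lines, chosen so that every ray crosses one of them. We find that almost every $x\in\Omega$ is \emph{good}, meaning that one of the following holds.
\begin{itemize}
\item The point $x$ lies on no ray, and $f(x)=\sigma(x)=0$.
\item The point $x$ is interior to a \emph{regular} ray. Such a ray carries an affine function $J$, positive in its interior and with maximum $1$, such that the primitive $F$ of $fJ$ in arc length is nonnegative and vanishes at both ends.
\end{itemize}
At all interior points of a regular ray we take $\sigma=F/J$ as the value of $\sigma$.

Let $\varrho$ be the distance to the nearer end of a regular ray. Since $J$ is affine and nonnegative, we have $|J'|\le J/\varrho$, and $J$ at most doubles on the way to that end. As $\sigma'=f-\sigma J'/J$, it follows that
\begin{equation}\label{along}
J\ge\varrho,\qquad\sigma\le2\varrho,\qquad|\sigma'|\le3.
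\end{equation}
Also, because $F\ge0$, a regular ray cannot end inside a ball where $f>0$, nor start inside a ball where $f<0$.

When coordinates are fixed and $t$ increases along a segment $R$, we write $R(t)$ for its point of abscissa $t$, and $f_R(t)=f(R(t))$. For a regular ray we then take the primitive $F$ with respect to $t$. Thus $F$ is $1$-Lipschitz and $F/J=\sigma\,\partial_tu\le\sigma$. A segment \emph{spans} $[a,b]$ if it is calibrated and goes from the line $t=a$ to the line $t=b$, possibly extending beyond them.

Let $R$ be a regular ray with slope in $[-\frac12,\frac12]$, and let $\delta\le1/100$. We call $[a,b]$ a \emph{$\delta$-arch} of $R$ if, with $G=F-F(a)$,
\begin{itemize}
\item[(A1)] $R$ spans $[a-\delta,b+\delta]$;
\item[(A2)] $f\ge\delta$ on $B(R(a),\delta)$ and $f\le-\delta$ on $B(R(b),\delta)$;
\item[(A3)] $G(b)=0$, $G>0$ on $(a,b)$, and $G\ge\delta^4$ on $[a+\delta/4,b-\delta/4]$;
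\item[(A4)] almost every point of $\Omega$ on the lines $t=a$ and $t=b$ is good.
\end{itemize}
Conditions (A1) and (A2) imply $b-a\ge\delta$, $|J'|\le1/\delta$, and $\delta\le J\le1$ on $[a,b]$.

\begin{lemma}\label{arch}
Let $R$ be as above, $\tau_0\ge0$ and $F(t_0)\ge\tau_0+\eta$. If $5\delta+\omega(3\delta)<\eta/2$, there is $\tau\in(\tau_0+\eta/2,\tau_0+\eta)$ such that the closure of the component of $\{F>\tau\}$ containing $t_0$ is a $\delta$-arch.
\end{lemma}
\begin{proof}
Divide the range of $t$ into at most $2/\delta$ closed intervals of length at most $\delta$. Call an interval $I$ bad unless either $f\ge\delta$ or $f\le-\delta$ holds on all of $\bigcup_{t\in I}B(R(t),\delta)$. On a bad interval, $|f_R(t)|\le\delta+\osc(f,B(R(t),3\delta))$. By \eqref{H}, the images under $F$ of the bad intervals have total length at most $\delta+\omega(3\delta)$. Their $\delta^2$-neighbourhoods therefore have total length less than $\eta/2$.

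The values of $t$ for which (A4) fails form a null set, and so does their image under $F$. Choose $\tau$ outside this image and outside the neighbourhoods above, and let $(a,b)$ be the component in the statement. Then (A4) holds. So does (A1), because $\tau>\delta$ and $F$ is $1$-Lipschitz and vanishes at the ends of $R$. The points $a,b$ lie in no bad interval, which gives (A2).

Finally, $G\ge\delta^3/4\ge\delta^4$ at $a+\delta/4$ and at $b-\delta/4$. A local minimum of $G$ between these points must lie in a bad interval, so there $G\ge\delta^2$. This proves (A3).
\end{proof}

The next lemma is the core of the paper. Note that nothing is assumed about the density on $R'$.

\begin{lemma}\label{fill}
Let $[a,b]$ be a $\delta$-arch of $R$. Let $R'$ span $[a,b]$, with $|R'(t)-R(t)|<\rho$ on $[a,b]$. If $\omega(\rho)\le\delta^{20}$, then every point between $R$ and $R'$ with $a\le t\le b$ lies on a segment spanning $[a,b]$.
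\end{lemma}
\begin{proof}
The segments from $t=a$ to $t=b$ that are calibrated and lie in this region form a compact family, and they do not cross. If the lemma fails, there are two distinct ones with no other in between. We call the region between these two the gap. Its vertical width $W(t)$ is affine, and positive on $(a,b)$.

For an affine function $K$, the Wronskian $\Lambda(K)=K'J-KJ'$ is constant and $(K/J)'=\Lambda(K)/J^2$. In particular
\begin{equation}\label{wr}
|(K/J)'|\le\delta^{-2}|\Lambda(K)|\quad\text{on }[a,b].
\end{equation}
Put $t_1=b-\delta/4$.

\emph{Step 1: rays entering from the left.} Let $Y$ be the set of $y$ such that $(a,y)$ is in the gap, so that $|Y|=W(a)$. By (A2) and (A4), for a.e.\ $y\in Y$ this point is interior to a regular ray, which continues forward for a length at least $\delta-\rho$. By Lemma \ref{dir} its slope lies in $[-1,1]$. It cannot leave the gap through the sides, and it does not span $[a,b]$. So it ends at an abscissa $c=c(y)\in(a+\delta/2,b)$.

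Let $K=1+\xi'(y)(t-a)$ be given by Lemma \ref{jac}, and write $\Lambda=\Lambda(K)=\xi'J(a)-J'$. On $[a,c]$ we have $0\le K\le1+|\xi'|\le2\delta^{-2}(1+|\Lambda|)$. Lemma \ref{jac} says that $\int_a^cfK\le0$ along this ray. By \eqref{H} we may replace $f$ with $f_R=G'/J$, making an error of at most $\omega(\rho)\max K$. Integrating by parts, we obtain
\begin{equation}\label{key}
\Lambda Q\ \ge\ G(c)\frac{K(c)}{J(c)}-2\delta^{18}(1+|\Lambda|),\qquad\text{where }Q=\int_a^c\frac G{J^2}\in\Big[\frac{\delta^5}4,\delta^{-2}\Big].
\end{equation}
The first term on the right is nonnegative, so $\Lambda\ge-\delta^{12}$. Since $K(a)=1$, it follows that
\begin{equation}\label{Klow}
\frac{K(t)}{J(t)}\ge\frac{1-\delta^{10}}{J(a)}\ge\frac12\qquad\text{for }a\le t\le c.
\end{equation}
Let $E=\{y\in Y:c(y)\le t_1\}$. For $y\in E$ we have $G(c)\ge\delta^4$, and then \eqref{key} and \eqref{Klow} give $\Lambda\ge\delta^7$.

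\emph{Step 2: the width of the gap.} All these rays are still in the gap at $t=a+\delta/2$. Hence $\int_Y(1+\frac\delta2\xi')\,dy\le W(a+\delta/2)$, that is, $\int_Y\xi'\,dy\le W'$. Therefore
$$\Lambda(W)=W'J(a)-W(a)J'\ge\int_Y\Lambda\,dy\ge\delta^7|E|-\delta^{12}W(a).$$
The hypotheses are invariant under the change of $(t,u,f)$ into $(-t,-u,-f)$. The same argument on the right side thus gives $\Lambda(W)\le\delta^{12}W(b)$. Let $V=\max_{[a,b]}W/J>0$, so that $W\le V$. We deduce $|\Lambda(W)|\le\delta^{12}V$. Using \eqref{wr} and $J(a)\ge\delta$, we get
\begin{equation}\label{width}
(1-\delta^{10})VJ\le W\le VJ\ \text{ on }[a,b],\qquad|E|\le2\delta^4VJ(a).
\end{equation}

\emph{Step 3: the two families overlap.} By Lemma \ref{jac}, \eqref{Klow} and \eqref{width}, the rays coming from $Y\setminus E$ cover on the line $t=t_1$ a set of length at least
$$\big(W(a)-|E|\big)(1-\delta^{10})\frac{J(t_1)}{J(a)}\ge\frac9{10}VJ(t_1).$$
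Almost every point of the right side of the gap lies on a ray extending back beyond $b-\delta/2$. The Jacobian of such a ray, normalized to be $1$ at $b$, is at least $1/2$ at $t_1$. These rays therefore cover on $t=t_1$ a set of length at least $W(b)/2$. By (A1) we have $J(b)\ge\frac45J(t_1)$, so this length is at least $\frac3{10}VJ(t_1)$.

Both sets lie in the section of the gap at $t_1$, whose length is at most $VJ(t_1)$. So they have a common point. The two rays through it coincide, and give a segment spanning $[a,b]$ inside the gap. This is a contradiction.
\end{proof}

It remains to compare the densities on two long rays. Given $\ve\in(0,1)$, choose first $\delta$ and then $r$ so that
\begin{equation}\label{par}
5\delta+\omega(3\delta)<\ve^2/32,\qquad\omega(\rho)\le\delta^{20},\quad\text{where }\rho=100r/\delta.
\end{equation}

\begin{lemma}\label{comp}
Let $x$ be good with $\sigma(x)\ge\ve$. Take coordinates in which $x=0$ and the ray $R$ through $x$ has direction $e=(1,0)$. Then $R$ has a $\delta$-arch $[a,b]\supset[-\ve/6,\ve/6]$ with the following property. If $x'$ is good, $|x'-x|\le4r$, and $x'$ lies on a ray of direction $e'$ spanning $[a,b]$, then
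\begin{equation}\label{lower}
\sigma(x'+se')\ge\sigma(x+se)-\ve\qquad\text{for }0\le s\le\sigma(x)/8.
\end{equation}
\end{lemma}
\begin{proof}
Let $I=[-\sigma(x)/6,\sigma(x)/6]$. By \eqref{along}, on $I$ we have $F/J\ge\ve/2$, $J\ge\ve/4$ and $F\ge\ve^2/8$. Apply Lemma \ref{arch} with $t_0=\tau_0=0$ and $\eta=\ve^2/16$. We get an arch $[a,b]\supset I$ such that, on $I$,
$$\frac GJ\ge\frac FJ-\frac\ve4,\qquad\min\{t-a,b-t\}\ge G(t)\ge\frac{\ve^2}{16}.$$

The ray $\tilde R$ through $x'$ is regular; call its Jacobian $K$ and its primitive $\tilde F$. By Lemma \ref{dir}, $|e-e'|\le64r/\delta$, so $\tilde R$ stays within $\rho$ of the axis. The function $\Phi=\tilde F-GK/J$ is nonnegative at $a$ and at $b$, and
$$\Phi'=(f_{\tilde R}-f_R)K-\Lambda(K)\,G/J^2.$$
The last term has a constant sign. Integrating from $a$ if $\Lambda(K)\le0$, and from $b$ otherwise, we find $\Phi\ge-\omega(\rho)\max_{[a,b]}K$. For $t\in I$ we have $K(t)\ge\frac{\ve^2}{16}\max_{[a,b]}K$, and hence
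$$\sigma(\tilde R(t))\ge\frac{\tilde F(t)}{K(t)}\ge\frac{G(t)}{J(t)}-\frac{16\,\omega(\rho)}{\ve^2}\ge\sigma(R(t))-\frac\ve2.$$
The abscissa of $x'+se'$ differs from $s$ by less than $\rho$. So it lies in $I$, and \eqref{lower} follows from $|\sigma'|\le3$.
\end{proof}

\section{From the minimum principle to continuity}

\begin{theorem}\label{main}
Let $d=2$ and let $f$ satisfy \eqref{H}. For every $\ve\in(0,1)$ there are $r>0$ and $N$, depending only on $\ve$ and $\omega$, and a union $\Sigma_\ve$ of at most $N$ calibrated segments, such that
$$|\sigma(x)-\sigma(x')|\le\ve,\qquad|w(x)-w(x')|\le3\ve$$
for all good $x,x'\in\Omega$ with $|x-x'|\le r$ and $[x,x']\cap\Sigma_\ve=\emptyset$. In the H\"older case one can take $N$ and $1/r$ at most $C(A,\alpha)\,\ve^{-p}$, with $p=88/\alpha^2$.
\end{theorem}
\begin{proof}
Take $\delta,r,\rho$ as in \eqref{par}, and put $\ell=\delta/2$. Choose at most $Cr^{-2}$ closed discs of radius $2r$ such that any two points of $\Omega$ at distance at most $r$ lie in one of them.

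For such a disc $B$ and integers $1\le i,j\le1/\ell$, let $\mathcal S_{ij}$ be the compact family of calibrated segments $[z-i\ell e,z+j\ell e]$ with $z\in B$ and $|e|=1$. By Lemma \ref{dir} these segments are almost parallel. They all cross the concentric disc of radius $\ell/2$, and inside it any two of them are disjoint or coincide. So they are ordered from one side to the other. If $\mathcal S_{ij}$ is not empty, select a first and a last element $S_{ij}^\pm$. Let $\Sigma_\ve$ be the union of the selected segments over all $B,i,j$. Their number is at most $N=C(r\delta)^{-2}$.

Let $x,x'$ be as in the statement, both in $B$. We show that $\sigma(x')\ge\sigma(x)-\ve$. We may assume $\sigma(x)\ge\ve$. Take the coordinates, the ray $R$ and the arch $[a,b]$ of Lemma \ref{comp}. Choose $i,j$ with
$$-i\ell\in[a-\delta,a-\delta/2],\qquad j\ell\in[b+\delta/2,b+\delta].$$
By (A1), a piece of $R$ belongs to $\mathcal S_{ij}$. Thus $x$ lies between $S_{ij}^-$ and $S_{ij}^+$. So does $x'$, because $[x,x']$ meets neither of them. Consequently $x'$ lies between $R$ and one of the $S_{ij}^\pm$.

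By Lemma \ref{dir}, that segment spans $[a,b]$ and stays within $\rho$ of the axis. By Lemma \ref{fill}, $x'$ lies on a ray spanning $[a,b]$. Lemma \ref{comp} now gives \eqref{lower}, and in particular $\sigma(x')\ge\sigma(x)-\ve$. Exchanging $x$ and $x'$ proves the first estimate.

The second is immediate if one of the two densities is below $\ve$. Otherwise Lemma \ref{dir} and \eqref{along} give $|e-e'|\le32r/\ve\le\ve$, and we use $\sigma\le1$. In the H\"older case \eqref{par} holds with $\delta=c\,\ve^{2/\alpha}$ and $r=c\,\delta^{1+20/\alpha}$.
\end{proof}

In the next statement $\sigma$ denotes the representative given by the essential upper limit at each point, and limits are essential limits.

\begin{corollary}\label{structure}
Under \eqref{H}, $\sigma$ is continuous at every point of $\Omega$ outside a countable union of segments of rays. At every point interior to a ray, it has a limit from each side of that ray. At every other point it tends to $0$. For each $\ve$, the jumps larger than $\ve$ lie on at most $N$ segments.

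In the H\"older case, let $q>p$. Except for countably many lines, on every line
$$\sum_k|\sigma(x_{k+1})-\sigma(x_k)|^q\le C(A,\alpha,q)$$
for all ordered finite sequences $(x_k)$ in $\Omega$. Moreover, outside a set of Hausdorff dimension at most $1+p/q$, $\sigma$ is pointwise H\"older continuous with exponent $1/q$.
\end{corollary}
\begin{proof}
Suppose that good points $x_n\to x_0$ satisfy $\sigma(x_n)\ge\ve$. By \eqref{along} they are midpoints of calibrated segments of length $\ve$, so $x_0$ is interior to a ray. Hence $\sigma$ tends to $0$ at all other points.

If $x_0$ is interior to a ray $R$, the segments of $\Sigma_\ve$ through $x_0$ lie in $R$. So the oscillation of $\sigma$ is at most $\ve$ on small open half-discs on either side of $R$, and on a whole small disc if $x_0\notin\Sigma_\ve$. Taking $\ve=2^{-n}$ proves the first part. It also shows that the representative agrees with $\sigma$ almost everywhere. By approximation, it satisfies the estimate of Theorem \ref{main} whenever $|x-x'|<r$ and $[x,x']\cap\Sigma_\ve=\emptyset$.

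On a line containing none of the segments of the sets $\Sigma_{2^{-n}}$, at most $2N+1/r\le C2^{np}$ increments exceed $2^{-n}$. Summing over $n$ bounds the $q$-variation.

Finally, the $2^{-nq}$-neighbourhood of $\Sigma_{2^{-n}}$ is covered by $C2^{n(p+q)}$ discs of radius $2^{1-nq}$. The points belonging to infinitely many of these neighbourhoods therefore form a set of dimension at most $1+p/q$. At any other point $x$, and for large $n$, $|x'-x|<2^{-nq}$ implies $|\sigma(x')-\sigma(x)|\le2^{-n}$.
\end{proof}

\section{Continuity without cuts}

We say that a segment \emph{carries the pattern} if it contains four points, in order, at which $f$ has the signs $+,-,+,-$. If it does not, the second long ray required by Lemma \ref{fill} can be replaced by two overlapping ones, which always exist.

Fix $\ve\in(0,1)$ and $d_0>0$, and take $\delta$ as in \eqref{par}. Choose successively $\delta_1$, $\rho_1$ and $r$ so that
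\begin{equation}\label{par2}
5\delta_1+\omega(3\delta_1)<\frac{\delta^3}{128},\qquad\omega\Big(\frac{70\rho_1}\delta\Big)\le\delta_1^{20},\qquad\rho_1\le\frac{d_0\delta}8,\qquad\rho=\frac{100r}\delta\le\rho_1\delta_1.
\end{equation}
Then all of \eqref{par} holds as well.

\begin{lemma}\label{alt}
Let $x,x'$ be good, with $B(x,d_0)\subset\Omega$, $\sigma(x)\ge\ve$ and $|x-x'|\le r$. Then either \eqref{lower} holds, or the ray through $x$ contains, in order, the centres of four balls of radius $\delta_1/2$ on which $f\ge\delta_1$, $f\le-\delta_1$, $f\ge\delta_1$, $f\le-\delta_1$ respectively.
\end{lemma}
\begin{proof}
Take the coordinates, the ray $R$ and the arch $[a,b]$ of Lemma \ref{comp}. We may suppose that $x'$ lies in $\{y\ge0\}$.

By convexity and (A1), the rectangle $[a-\delta/2,a-\delta/4]\times[\rho_1,2\rho_1]$ is contained in $\Omega$. Pick a good point in it. By (A2) this point lies on a regular ray $R_1$, which continues until it leaves $B(R(a),\delta)$. By Lemma \ref{dir}, $R_1$ stays within $70\rho_1/\delta$ of the axis, so it passes the line $t=a+\delta/2$.

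On $[a-\delta/8,a]$ the Jacobian of $R_1$ is at least $\delta/8$, so its primitive $F_1$ increases there by at least $\delta^3/64$. Apply Lemma \ref{arch} with $t_0=a$, $\tau_0=F_1(a-\delta/8)$ and $\eta=\delta^3/64$. We obtain a $\delta_1$-arch $[a_1,b_1]$ of $R_1$ with
$$a-\delta/8<a_1<a,\qquad b_1>a+\delta/2.$$
Put $\bar b=\min\{b,b_1\}$. The height of $R_1$ is affine, is at least $\rho_1$ at the chosen point, and remains nonnegative up to $\bar b+\delta_1$. So it is at least $\rho_1\delta_1$ on $[a,\bar b]$.

If $b_1\ge b$, apply Lemma \ref{fill} to the arch of $R$, with $R'=R_1$. If $b_1<b$, apply it to the arch of $R_1$, with $R'=R$. In both cases, every point of $[a,\bar b]\times[0,\rho_1\delta_1]$ lies on a segment spanning $[a,\bar b]$.

Symmetrically, starting near $R(b)$, we find a ray $R_2$ with a $\delta_1$-arch $[a_2,b_2]$, where $a_2<b-\delta/2$. Putting $\bar a=\max\{a,a_2\}$, every point of $[\bar a,b]\times[0,\rho_1\delta_1]$ lies on a segment spanning $[\bar a,b]$.

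Suppose that $\bar a<\bar b$. Then $x'$ lies in one of the two rectangles, and so on a segment spanning the corresponding interval. By Lemma \ref{dir} this segment has height at most $\rho\le\rho_1\delta_1$. Over $(\bar a,\bar b)$ it therefore meets a segment spanning the other interval. The two belong to the same ray, which thus spans $[a,b]$. Lemma \ref{comp} gives \eqref{lower}.

If instead $\bar a\ge\bar b$, then $a<b_1\le a_2<b$. Condition (A2) for the three arches shows that the points of $R$ with abscissas $a,b_1,a_2,b$ are the required centres.
\end{proof}

\begin{theorem}\label{nocut}
Let $d=2$ and let $f$ satisfy \eqref{H}.
\begin{itemize}
\item[(i)] If $\sigma$ is discontinuous at $x_0\in\Omega$, then the ray through $x_0$ carries the pattern.
\item[(ii)] If no segment of $\overline\Omega$ carries the pattern, then $\sigma$ and $w$ are continuous in $\Omega$. At distance at least $d_0$ from $\partial\Omega$, their modulus of continuity depends only on $\omega$ and $d_0$. In the H\"older case they belong to $C^{0,\beta}_{loc}(\Omega)$ with $\beta=\alpha^3/130$.
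\end{itemize}
\end{theorem}
\begin{proof}
In case (i) there are $\ve>0$ and good points $x_n,x_n'\to x_0$ with $\sigma(x_n')<\sigma(x_n)-\ve$. For large $n$ the second alternative of Lemma \ref{alt} holds on the ray through $x_n$, with $\delta_1$ independent of $n$. Along a subsequence, the four centres converge to points of the ray through $x_0$, and the signs persist.

In case (ii) the first alternative always holds. So $|\sigma(x)-\sigma(x')|\le\ve$ for $|x-x'|\le r$, and $w$ is treated as in Theorem \ref{main}. In the H\"older case, \eqref{par2} holds with $\delta=c\,\ve^{2/\alpha}$, $\delta_1=c\,\delta^{3/\alpha}$, $\rho_1=c\,\delta\,\delta_1^{20/\alpha}$ and $r=c\,\delta\rho_1\delta_1\ge c\,\ve^{130/\alpha^3}$.
\end{proof}

\section{The role of the pattern and of the dimension}

In this section we drop the normalization of Section 2. We identify $\sigma$ by duality. Suppose that $u$ is $1$-Lipschitz, and that $w$ has compact support and satisfies $w=|w|\nabla u$ and $\nabla\cdot w=f$. Then $\int|w|=-\int uf$, so $w$ solves \eqref{Beck} for $\kappa=0$, and $\sigma=|w|$.

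We first check, by an elementary example, that the segments cannot be removed from Theorem \ref{main}. Let $(\varrho,\theta)$ be polar coordinates about $(-3,0)$. Take nonnegative functions $g\in C_c^\infty((1,2))$ and $\chi\in C_c^\infty((-\frac12,\frac12))$, with $g\not\equiv0$ and $\chi=1$ near $0$. For $-3<t\le0$ set
$$\begin{array}{llll}
f=\chi(\theta)g'(\varrho)/\varrho,&u=\min\{\varrho-3,0\},&\sigma=\chi(\theta)g(\varrho)/\varrho&\text{if }y>0,\\[4pt]
f=\chi(y)g'(\varrho)/\varrho,&u=t,&\sigma=\chi(y)\int_1^{\varrho}g'(s)(s^2-y^2)^{-1/2}ds&\text{if }y\le0,
\end{array}$$
where $\sigma=0$ if $\varrho\le1$ or $y\le-\frac12$. Extend $f$ and $u$ oddly in $t$, and $\sigma$ evenly. Then $f$ is smooth with compact support in the strip $|t|<3$, and $u$ is $1$-Lipschitz. An integration by parts shows that $\sigma\ge0$. The flux is tangent to $y=0$ on both sides, so \eqref{MK} holds. For $|t|<1$, the limit of $\sigma$ at $(t,0)$ is $0$ from above and $\int g(s)s^{-2}ds>0$ from below.

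In higher dimension the Jacobian has several free coefficients, and the balance of mass fixes only one of them. This destroys all the conclusions above.

\begin{theorem}\label{three}
For every $d\ge3$ there is $f\in C_c(\R^d)$ such that, with $D=B_1^2\times(-1,1)^{d-3}$,
$$\{f>0\}=(-2,-1)\times D,\qquad\{f<0\}=(1,2)\times D,$$
and $\sigma$ is essentially discontinuous at every point of $(-1,1)\times D$.
\end{theorem}
\begin{proof}
For a function $v$ on $\R^2$ with small gradient, put $\xi=\nabla v/\sqrt{1-|\nabla v|^2}$. Then $D\xi=A(\nabla v)D^2v$, where $A$ is smooth and symmetric and $A\ge I$. Let $h_1=\tr D\xi$, $h_2=\det D\xi$ and $\Theta=h_1^2-4h_2$. Fix a small $\eta>0$.

\emph{Step 1: a function $v$ with $h_1$ continuous and $h_2$ nowhere continuous.} We iterate the classical logarithmic example of a function with continuous Laplacian and discontinuous Hessian. Let $\mathcal V$ be the set of $v\in C_c^\infty(B_1^2)$ with $\|D^2v\|<\eta$ and $|h_1|<\eta/4$ everywhere. Given $v\in\mathcal V$, $y_*\in B_1^2$ and $\theta\in\{0,1\}$, let $A_*=A(\nabla v(y_*))$ and
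$$M=A_*^{-1/2}\operatorname{diag}\Big(\frac{h_1(y_*)}2+\frac{\theta\eta}4,\ \frac{h_1(y_*)}2-\frac{\theta\eta}4\Big)A_*^{-1/2}.$$
Then $\|M\|<\eta$ and $\tr(A_*M)=h_1(y_*)$. For any $s>0$ there is a smooth cut-off $0\le\zeta\le1$, equal to $1$ near $y_*$ and supported in $B(y_*,s)$, such that $|y-y_*||\nabla\zeta|+|y-y_*|^2|D^2\zeta|\le s$. (Take a slowly varying function of $\log|y-y_*|$.) Define
$$\tilde v=v+\tfrac12\zeta\,\big(M-D^2v(y_*)\big)(y-y_*)\cdot(y-y_*).$$
On $B(y_*,s)$ we have $D^2\tilde v=(1-\zeta)D^2v(y_*)+\zeta M+o(1)$ as $s\to0$. So for small $s$ we have $\tilde v\in\mathcal V$, and $\tilde v$, $\nabla\tilde v$, $h_1[\tilde v]$ are uniformly close to $v$, $\nabla v$, $h_1[v]$. Moreover $\Theta[\tilde v](y_*)=\theta\eta^2/4$.

Enumerate the pairs $(U_j,\theta_j)_{j\ge1}$, where $U_j$ runs through a countable base of $B_1^2$ and $\theta_j\in\{0,1\}$. Starting from $v_0=0$, perform this modification at a point of $U_j$ with $\theta=\theta_j$. We get $v_j\in\mathcal V$ and a disc $E_j\subset U_j$ on which $|\Theta[v_j]-\theta_j\eta^2/4|<\eta^2/16$. At step $j$ take $s$ so small that $v$, $\nabla v$ and $h_1$ change by at most $2^{-j}$, and that the modified set has area at most $2^{-j}|E_i|$ for every $i<j$.

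The limit $v$ is $C^{1,1}$ and vanishes outside $B_1^2$, and $h_1[v]=\nabla\cdot\xi$ is continuous. On at least half of $E_j$ we have $v=v_j$, and hence $\Theta[v]=\Theta[v_j]$ almost everywhere there. Thus $h_2[v]$ has essential oscillation at least $\eta^2/32$ at every point of $B_1^2$.

\emph{Step 2: the data.} Regard $v$ as a function of $y\in\R^{d-1}$ that does not depend on the last $d-3$ variables. The map $\Psi(t,y)=(t,y+t\xi(y))$ is bi-Lipschitz on the slab $|t|<3$. It preserves each set $\{t\}\times D$, and its Jacobian is $J=1+th_1+t^2h_2$. The function $u$ defined by $u\circ\Psi=v+t\sqrt{1+|\xi|^2}$ has gradient $(1,\xi)/\sqrt{1+|\xi|^2}$, so it is $1$-Lipschitz.

Let $f_0$ be continuous and odd, positive on $(-2,-1)$ and zero outside $(-2,-1)\cup(1,2)$. Choose $\phi\in C_c((1,2))$ with
$$\int\phi=-\int tf_0,\qquad\int t\phi=\int t^2\phi=0.$$
Let $\chi\ge0$ be continuous and positive exactly on $D$. Define $f$ by
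$$f\circ\Psi=\chi(y)\big(f_0(t)+h_1(y)\phi(t)\big).$$
This function is continuous, and it has the required signs if $\eta$ is small. Since $\int f_0=\int t^2f_0=0$, we have $\int(f\circ\Psi)J\,dt=0$ for a.e.\ $y$. Hence $m=J^{-1}\int_{-2}^t(f\circ\Psi)J\,dt$ is nonnegative and has compact support. The field $w$ defined by $w\circ\Psi=m\,(1,\xi)$ satisfies $\nabla\cdot w=f$ and $w=|w|\nabla u$, so $\sigma=|w|$.

Put $c_k=\int_{-2}^{-1}t^kf_0$. For $|t|<1$ we obtain
$$\sigma\circ\Psi=\chi\sqrt{1+|\xi|^2}\ \frac{c_0+c_1h_1+c_2h_2}{1+th_1+t^2h_2}.$$
Since $c_2>c_0>0$, for small $\eta$ the derivative of the fraction with respect to $h_2$ is bounded below by a positive constant. All the other quantities are continuous, so $\sigma$ inherits the discontinuities of $h_2$.
\end{proof}

\section{Applications}

We return to the plane and to Monge's problem: to minimize $\int|T(x)-x|\,\mu(x)\,dx$ among maps $T$ sending a density $\mu$ onto a density $\nu$. Put $f=\mu-\nu$. The \emph{monotone} optimal map fixes the points outside the rays. On almost every ray it is the nondecreasing map between the conditional measures of $\mu$ and $\nu$ (see \cite{Amb,CFM} and \cite[Section 3.1]{San}).

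By Lemma \ref{jac} these conditional measures are $\mu J$ and $\nu J$. Write $J(x+se)/J(x)=1+ks$ on the regular ray through $x$. Then $T(x)=x+he$, where $h\ge0$ is determined by
\begin{equation}\label{T}
\int_0^h\nu(x+se)(1+ks)\,ds=\sigma(x).
\end{equation}

\begin{theorem}\label{map}
Let $d=2$, $0\le\mu\le1$ and $0<\lambda\le\nu\le1$, and assume that $\mu-\nu$ and $\nu$ satisfy \eqref{H}. For all pairs $x,x'$ as in Theorem \ref{main},
$$|T(x)-T(x')|\le C(\lambda)\,\ve^{1/8}.$$
Consequently $T$ has a representative which is continuous outside countably many segments and has one-sided limits along them. If no segment carries the pattern, $T$ is continuous in $\Omega$, and in the H\"older case $T\in C^{0,\beta/8}_{loc}(\Omega)$.
\end{theorem}
\begin{proof}
We use primes for the quantities attached to $x'$. From \eqref{T} we get $h\le2\sigma(x)/\lambda$. This settles the case where $\sigma_0=\min\{\sigma(x),\sigma(x')\}\le\ve^{1/4}$.

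Suppose that $\sigma_0>\ve^{1/4}$, and put $s=\sigma_0/8$. The proof of Theorem \ref{main} gave \eqref{lower} in both directions, so $|\sigma(x+se)-\sigma(x'+se')|\le\ve$. Corresponding points of the two rays are within $\rho$ of each other, and $\omega(\rho)\le\ve$. The equation $(\sigma J)'=fJ$ gives
$$k\Big(s\,\sigma(x+se)-\int_0^s\theta f(x+\theta e)\,d\theta\Big)=\int_0^sf(x+\theta e)\,d\theta+\sigma(x)-\sigma(x+se).$$
By \eqref{along} the bracket is at least $\sigma_0^2/16$, and $|k|,|k'|\le2/\sigma_0$. Subtracting the same identity at $x'$, we get $|k-k'|\le C\ve/\sigma_0^3\le C\ve^{1/4}$.

Assume for instance that $h\le h'$. Since $1+k'\theta\ge h'-\theta$ on $[0,h']$, subtracting the two instances of \eqref{T} gives
$$\frac\lambda2(h'-h)^2\le\int_h^{h'}\nu(x'+\theta e')(1+k'\theta)\,d\theta\le\ve+|k-k'|+(1+|k|)\,\omega(\rho)\le C\ve^{1/4}.$$
This proves the estimate. The statement on one-sided limits follows as in Corollary \ref{structure}. In the absence of the pattern, Lemma \ref{alt} provides \eqref{lower} for all nearby pairs, and the same computation applies.
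\end{proof}

For example, let $\mu$ and $\nu$ be positive and H\"older continuous on a closed convex planar domain. Then Monge's problem always has a solution that is continuous up to countably many jump segments. If one of the sets $\{\mu>\nu\}$ and $\{\mu<\nu\}$ is convex, this solution is locally H\"older continuous, a type of regularity asked for in \cite{LSW1}.

The results also apply to the mass optimization problem of Bouchitt\'e and Buttazzo \cite{BB}, whose scalar solution is a multiple of $\sigma$. In the plane, with a continuous source, the optimal distribution of a conductor is continuous except for jumps along countably many straight lines.

Finally, let $w_\kappa$ solve the congested problem \eqref{Beck}. Comparison with $w$ gives $\|w_\kappa\|_{L^2}\le\|w\|_{L^2}$, and by uniqueness $w_\kappa\rightharpoonup w$ as $\kappa\to0$. By Section 6, the continuity estimates of \cite{SV,CF} cannot be uniform in $\kappa$. We do not know whether an estimate with cuts, like that of Theorem \ref{main}, holds uniformly in the plane.

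\end{document}
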